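\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\gl}{\mathfrak{l}}
\newcommand{\gn}{\mathfrak{n}}
\newcommand{\gs}{\mathfrak{s}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\pf}{\noindent{\bf Proof}\hspace{.1in}}
\newcommand{\qed}{\hfill$\square$\medskip}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}

\begin{document}
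\title{Uniform norm estimates for tame harmonic bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a tame harmonic bundle on a product of punctured discs. By a theorem of Mochizuki, its metric is comparable on each sector with a diagonal monomial metric in a flat frame. The constants depend on the bundle. They diverge when the Jordan type of the monodromy jumps, or when eigenvalues or parabolic weights collide.

We prove an estimate which is uniform under all such degenerations. The sectors are replaced by regions defined by inequalities $y_i\le c_{ij}y_j$, where $y_j=-\log|z_j|$ and $y_0=1$. The number of regions depends only on the rank and the dimension. The constants depend only on these and on a bound for the eigenvalues of the Higgs field. For unipotent monodromy and trivial parabolic structure, we also find the optimal number of regions on a punctured disc, and we express the metric in any dimension, up to a uniform factor, as an iterated geometric mean.
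\end{abstract}

\section{Introduction}

\subsection{Harmonic bundles and their norms}

Let $(E,\bar\partial_E,\theta,h)$ be a harmonic bundle of rank $r$ on $\{z\in\C^l\mid 0<|z_j|<\rho_0\}$, where $\rho_0>1$. Thus $\mathbb{D}^1=\bar\partial_E+\partial_E+\theta+\theta^{\dagger}$ is flat. We always assume tameness: the characteristic polynomials of the $\theta(z_j\partial/\partial z_j)$ extend holomorphically across the divisor.

Write $z_j=\exp(\ii\zeta_j)$ and $\zeta=x+\ii y$. Let $V$ be the space of multi-valued flat sections. Then $h$ is a family of hermitian metrics $h(\zeta)$ on $V$, and we put $h_y=h(\ii y)$. The monodromies $T_j$ satisfy $h(\zeta+2\pi\eps_j)=T_j^*h(\zeta)$, where $\eps_j$ is the $j$-th unit vector. The distance $d(k,k')$ of two metrics is the euclidean norm of the vector of logarithms of the eigenvalues of $k^{-1}k'$. In particular, $d(k,k')\le C$ implies $e^{-C}k\le k'\le e^Ck$.

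\begin{df}
A model is a family of metrics $m(y)$ on $V$, $y\in\R_{>0}^l$, with a common orthogonal basis $v_1,\dots,v_r$ such that
\[
 |v_p|^2_{m(y)}=e^{2a_p\cdot y}\prod_{j=1}^l y_j^{\kappa_{p,j}}\qquad(a_p,\kappa_p\in\R^l).
\]
It is integral if all $\kappa_{p,j}$ are integers. It is $C$-adapted on a set if $d(h_y,m(y))\le C$ there.
\end{df}

The norm estimate of Mochizuki \cite{M1} gives an adapted integral model on each sector $y_{\sigma(1)}\ge\dots\ge y_{\sigma(l)}\ge1$, if the monodromy is unipotent and the parabolic structure is trivial. He removed these two assumptions in \cite{M2} and treated wild harmonic bundles in \cite{M4}; see also \cite{M5}. These results extend those of Simpson \cite{S1} on curves, and those of Schmid \cite{Sc}, Cattani--Kaplan--Schmid \cite{CKS} and Kashiwara \cite{Ka} on variations of Hodge structure.

In these theorems $C$ depends on the bundle, and this cannot be avoided. For example, $h_y=\diag(1+\epsilon y,(1+\epsilon y)^{-1})$ comes from a variation of Hodge structure, and no single model is adapted on $y\ge1$ with a constant which stays bounded as $\epsilon\to0$. Two models suffice, one for $y\le1/\epsilon$ and one for $y\ge1/\epsilon$. We will see that this is the general picture.

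\subsection{Main results}

\subsubsection{The uniform norm estimate}

Choose logarithms $R_j$, with $\exp(2\pi R_j)=T_j$ and $R_j$ a polynomial in $T_j$. Put $x\cdot R=\sum x_jR_j$. The finite number
\[
 \omega=\sup_{x,x'\in\R^l}d\bigl(h(x+x'),(e^{x\cdot R})^*h(x')\bigr)
\]
measures the failure of rotational symmetry on the compact torus $|z_1|=\dots=|z_l|=1$. By a \emph{shifted sector} we mean a set
\[
 \{y\in\R_{>0}^l\mid y_i\le c_{ij}\,y_j\ \ (0\le i,j\le l)\},\qquad y_0:=1,\quad c_{ij}\in(0,\infty].
\]

\begin{thm}\label{main}
There are numbers $L=L(r,l)$ and $C=C(r,l,\Omega)$ with the following property. For every tame harmonic bundle of rank $r$ with $\omega\le\Omega$, the set $[1,\infty)^l$ is the union of at most $L$ shifted sectors, each of which carries a $C$-adapted integral model. The exponents $a_{p,j}$ of these models are parabolic weights of $V$ along $z_j=0$.
\end{thm}

The parabolic weights are the exponential growth rates of flat sections (Subsection \ref{known}). Nothing is assumed about them or about the monodromy. The dependence on $\Omega$ is necessary, as the rank one metrics $\exp(n\re z)$ show. Lemma \ref{omega} below bounds $\omega$, and gives the following form of the theorem.

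\begin{cor}
For tame harmonic bundles on $\{0<|z_j|<2\}$ such that the eigenvalues of all $\theta(z_j\partial/\partial z_j)$ are bounded by $M$, Theorem {\rm\ref{main}} holds with $C=C(r,l,M)$. For complex variations of polarized Hodge structure, $C$ depends only on $r$ and $l$.
\end{cor}

\subsubsection{Unipotent monodromy}

In the next two theorems the $R_j$ are nilpotent and all parabolic weights vanish. This is the class studied in \cite{M1}.

Call a matrix $N$ \emph{standard} if $H=[N^*,N]$ is diagonal and $[H,N]=-2N$. For $l=1$, a \emph{standard model} of a nilpotent endomorphism $R'$ is a model with $a_p=0$ such that $yR'$ has a standard matrix $N$ in the frame $v_p/|v_p|$, and $\kappa_p$ is the $p$-th diagonal entry $H_p$ of $H$.

Let $\ell(r)$ be the largest number of elements in a chain of partitions of $r$ for the dominance order. By \cite{GK}, if $r=n(n+1)/2+j$ with $0\le j\le n$, then $\ell(r)=1+(n^3-n)/3+nj$.

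\begin{thm}\label{chain}
Let $l=1$, $R=R_1$ and $\omega\le\Omega$. There are numbers $1=\eta_1\le\dots\le\eta_n<\eta_{n+1}=\infty$ with $n\le\ell(r)$, nilpotent endomorphisms $R^{(1)},\dots,R^{(n)}=R$ of strictly increasing Jordan types, and standard models $m_i$ of $R^{(i)}$, such that
\[
 d(h_y,m_i(y))\le C,\qquad y\,|R-R^{(i)}|_{m_i(y)}\le Cy/\eta_{i+1}\qquad(\eta_i\le y\le\eta_{i+1}),
\]
where $C=C(r,\Omega)$. The number $\ell(r)$ is optimal: for every $C$ there is such a bundle with $\omega=0$ for which $[1,\infty)$ cannot be covered by fewer intervals carrying $C$-adapted models with $a_p=0$.
\end{thm}

Let $k\#k'=k^{1/2}(k^{-1/2}k'k^{-1/2})^{1/2}k^{1/2}$ be the geometric mean, that is, the midpoint for $d$. The last theorem computes the metric from its value at one point and the monodromy. Its constant does not depend on $l$.

\begin{thm}\label{mean}
Let $y\in\R_{\ge0}^l$, and take an integer $J\ge0$ with $|y\cdot R|_{h_0}\le2^J$. Put $R'=2^{-J}y\cdot R$ and
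\[
 k_0=h_0,\qquad k_{n+1}=(e^{2^nR'})^*k_n\ \#\ (e^{-2^nR'})^*k_n .
\]
Then $d(h_y,k_J)\le\omega+C(r)$.
\end{thm}

\subsection{Outline of the paper}

Section \ref{prelim} collects known facts. In Section \ref{onedim} we compare $h$, in one variable, with a rotation invariant metric, for which we obtain estimates depending only on $r$. In Section \ref{clusters} we cut $[1,\infty)^l$ into boxes on which the eigenvalues and the weights form fixed clusters, and we find a good frame at the corner of each box.

We then add one variable at a time. In Section \ref{continuation} the monodromy is put into a Slodowy slice. This gives a model which stays adapted until the slice component reaches size one. There we meet a wall, and we start again with a larger Jordan type. In Section \ref{limit} a limiting harmonic bundle shows that the walls have the form $y_i=cy_j$. Theorem \ref{main} is proved in Section \ref{higher}, and the other two theorems in Section \ref{unip}.

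\subsection{Some remarks}

Comparison with models by the maximum principle is due to Simpson \cite{S1}. Rotation invariant metrics are solutions of Nahm's equations. Their variational construction is due to Donaldson \cite{Do}, and their relation with Slodowy slices to Kronheimer \cite{Kr}. Subharmonicity of the norms of invariant tensors is used as in Sabbah--Schnell \cite{SS}, who also stress estimates depending only on the rank. Continuous dependence of harmonic metrics on parameters, in certain families on curves, is proved in \cite{M3} and \cite{KW}; both use the rank two models $\sinh(\epsilon y)/\epsilon$. For iterated means in nonpositive curvature, see \cite{St}. We know of no earlier form of Theorem \ref{main}, even for variations of Hodge structure.

The non-uniform estimate of \cite{M2} is an input of our proof, so we do not reprove it. The constant $C$ comes from a compactness argument and is not explicit. We treat the flat connection $\mathbb{D}^1$ of tame bundles only; uniformity for the whole family $\mathbb{D}^\lambda$ and for wild bundles is not addressed.

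\section{Preliminary}\label{prelim}

\subsection{The space of metrics}

The space $\cH$ of hermitian metrics on $V$ is a Hadamard manifold. We identify a tangent vector $\dot k$ with the $k$-self-adjoint operator $k^{-1}\dot k$. Norms of operators are Hilbert--Schmidt norms. A map $P$ from a euclidean domain to $\cH$ is harmonic if $\sum_\mu\partial_\mu(P^{-1}\partial_\mu P)=0$. For two maps with tension fields $\tau,\tau'$ we have, as distributions \cite{SY},
\begin{equation}\label{sy}
 \Delta\, d(P,P')\ge-|\tau|-|\tau'| .
\end{equation}
Harmonic bundles correspond to equivariant pluriharmonic maps to $\cH$; the condition $\theta\wedge\theta=0$ is automatic by the Bochner formula of \cite{Sa}. The norms $|dh|$ and $|\theta|_h$ are proportional.

For a subspace $U\subset V$ with a chosen basis, $\varphi_U(k)$ denotes the logarithm of the Gram determinant of that basis. It is a convex function on $\cH$, and $\varphi_V$ is affine. Inequalities between vectors are meant componentwise.

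\subsection{Results of Mochizuki and Simpson}\label{known}

\begin{prop}[{\cite[Chapters 9 and 13]{M2}}]\label{mochi}
For a tame harmonic bundle the following holds, with constants depending on the bundle.
\begin{enumerate}
\item There are a basis $e_1,\dots,e_r$ of $V$, made of common generalized eigenvectors of the $T_j$, and vectors $w_p\in\R^l$, such that the $h_y$-Gram matrix of $(e^{-w_p\cdot y}e_p)$ and its inverse are bounded by a polynomial on $[1,\infty)^l$.
\item If all $w_p$ vanish, each sector $y_{\sigma(1)}\ge\dots\ge y_{\sigma(l)}\ge1$ carries an adapted model with $a_p=0$.
\end{enumerate}
\end{prop}

The $w_{p,j}$ are the parabolic weights along $z_j=0$. The filtration $F^j_a=\langle e_p\mid w_{p,j}\le a\rangle$ is the filtration by growth as $y_j\to\infty$. It is preserved by all $T_i$, hence by all $R_i$. Put $\deg_jU=\sum_aa\dim\Gr^{F^j}_aU$.

We also use Simpson's main estimate \cite{S1}, \cite[Lemma 2.7]{S2}: on a disc, a bound for the eigenvalues of $\theta$ bounds $|\theta|_h$ at the center, in terms of the rank and the radius. In particular $|dh|$ is bounded on $y\ge0$, for the euclidean metric in $\zeta$.

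\begin{lem}\label{omega}
For $x\in\R^l$ and $\im\zeta\ge0$ we have
\begin{equation}\label{sym}
 d\bigl(h(\zeta+x),(e^{x\cdot R})^*h(\zeta)\bigr)\le\omega .
\end{equation}
If $\rho_0=2$ and the eigenvalues of the $\theta(z_j\partial/\partial z_j)$ are bounded by $M$, the $R_j$ can be chosen so that $\omega\le\Omega(r,l,M)$, with $R_j$ nilpotent whenever $T_j$ is unipotent.
\end{lem}
\pf
The left side of (\ref{sym}) is plurisubharmonic in $\zeta$. Since $|dh|$ is bounded, so are the $h(\zeta)$-norms of the $T_j$ and of the polynomials $e^{\pm x\cdot R}$ in them. Hence the left side is bounded, and the maximum principle applies in each variable.

In the second case, $|dh|$ and $|T_j^{\pm1}|_h$ are at most $C(r,l,M)$ on $y=0$. Take a branch of the logarithm whose cut makes an angle at least $\pi/r$ with every eigenvalue of $T_j$, the principal one if $T_j$ is unipotent. The Cauchy integral then bounds $|R_j|_h$. By periodicity only $x\in[0,2\pi]^l$ matters.
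\qed

\subsection{Nilpotent matrices}

Every nilpotent matrix is conjugate to a standard one. If the Jordan blocks have sizes $n_i$, then $|H|^2=\sum(n_i^3-n_i)/3$. So $|H|$ is strictly increasing for the dominance order.

\begin{lem}\label{slice}
Let $N$ be standard, $Z\neq0$ and $[N^*,Z]=0$. If $N+Z$ is nilpotent, its Jordan type strictly dominates that of $N$.
\end{lem}
\pf
The $H$-weights of $Z$ are nonnegative. Hence the conjugates $e^\tau\Ad(e^{\tau H/2})(N+Z)$ of $N+Z$ tend to $N$ inside the slice $N+\ker\operatorname{ad}N^*$ as $\tau\to-\infty$. The slice is a transversal complement to the conjugacy class of $N$ \cite{Sl}, so $N$ is isolated in their intersection.
\qed

\begin{lem}\label{graded}
Let $N$ be standard and let $0=U_0\subset\dots\subset U_n=\C^r$ be $N$-invariant. If each $\varphi_{U_i}(e^{\tau H})$ is bounded for $\tau\ge0$, then $N$ has the same Jordan type as the induced map on $\bigoplus U_i/U_{i-1}$.
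\end{lem}
\pf
Let $W$ be the weight filtration of $N$, which is split by $H$. By assumption the top $H$-component of a generator of $\det U_i$ has weight $0$. This component generates $\det\Gr^WU_i$ and is killed by $N$, so it is killed by $N^*$. Thus $\Gr^WU_i$ is an $\mathfrak{sl}_2$-submodule. It follows that $W$ induces on each $U_i/U_{i-1}$ the weight filtration of the induced map. The dimensions of the graded pieces determine the Jordan type.
\qed

\section{Invariant metrics in the one dimensional case}\label{onedim}

Let $R$ be an endomorphism of $V$ and $k(y)$ a path in $\cH$. Put $B=k^{-1}k'$, and let $R^\dagger$ be the $k$-adjoint of $R$. The tension of the map $(x,y)\mapsto(e^{xR})^*k(y)$ is $B'-[R,R^\dagger]$. We call $k$ an \emph{invariant solution} if
\begin{equation}\label{nahm}
 B'=[R,R^\dagger].
\end{equation}
By (\ref{sy}), the distance between two invariant solutions is convex in $y$. Likewise $\varphi_U(k(y))$ is convex if $U$ is $R$-invariant.

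\begin{lem}\label{exist}
Let $h$ be a harmonic map on the closed upper half plane with $d(h(x+\ii y),(e^{xR})^*h_y)\le\omega$. For each $k_0\in\cH$ there is an invariant solution on $[0,\infty)$ with $k(0)=k_0$ and $d(h_y,k(y))\le\omega+d(h_0,k_0)$.
\end{lem}
\pf
Minimize $\int_0^Y(\frac12|B|^2+|R|_k^2)\,dy$ among paths from $k_0$ to $h_Y$. The minimizer solves (\ref{nahm}). On the strip $0\le y\le Y$, the distance from $h$ to $(e^{xR})^*k(y)$ is bounded and subharmonic, so it is at most $\omega+d(h_0,k_0)$. This bound and (\ref{nahm}) give a convergent subsequence as $Y\to\infty$.
\qed

Fix $j$ and fix the other coordinates $y_i\ge1$. By (\ref{sym}) and Lemma \ref{exist}, on this line $h$ is within $\omega$ of an invariant solution $k$ for $R=R_j$. Write $F=F^j$, $\deg=\deg_j$ and $y=y_j$. For any metric $k$, let $A(k)$ be the operator acting as $a$ on $F_a\cap F_{<a}^\perp$. It is the gradient of the concave function
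\begin{equation}\label{buse}
 a_{\max}\varphi_V-\sum_{a<a_{\max}}(a^+-a)\varphi_{F_a},
\end{equation}
where $a$ runs over the weights and $a^+$ is the next weight. Let $u(y)=|R|_k^2-\sum|\rho|^2$, the sum being over the eigenvalues of $R$. It is the squared norm of the strictly triangular part of $R$ in a Schur basis.

\begin{lem}\label{basic}
The function $u$ is nonincreasing, $u\le C(r)/y^2$, and $\varphi_U(k)'\le2\deg U$ for each $R$-invariant $U$. Moreover
\begin{equation}\label{key}
 |B-2A(k)|^2+4\sum_{a<a_{\max}}(a^+-a)\bigl(2\deg F_a-\varphi_{F_a}(k)'\bigr)\le2u .
\end{equation}
\end{lem}
\pf
From $(R^\dagger)'=[R^\dagger,B]$ we obtain
\[
 u'=\tr(B'B),\qquad u''=|[R,R^\dagger]|^2+|[R,B]|^2\ge c\,u^2 .
\]
The last inequality, with $c=c(r)>0$, is Henrici's \cite{He}. If $u'>0$ somewhere, $u$ blows up in finite time. Hence $u$ decreases to $0$, and integration gives $u'^2\ge\frac23cu^3$. Thus $u\le C/y^2$. The convex function $\varphi_U(k)$ is $2y\deg U+O(\log y)$ by Proposition \ref{mochi}, which bounds its slope. For $U=V$ it is affine.

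The formula for $u'$ shows that $|B|^2=v^2+2u$ for a constant $v\ge0$. For fixed $t>0$, the function $d(k(y),k(y+t))$ is convex and bounded, hence nonincreasing. Its limit is $vt$, because $u\to0$ forces the acceleration $[R,R^\dagger]$ to tend to $0$. Therefore $vt\le d(k(1),k(1+t))=2|A|t+O(\log t)$, and $v\le2|A|$. Let $\Sigma$ be the sum in (\ref{key}). Differentiating (\ref{buse}) along $k$ gives $\tr(AB)=2|A|^2+\Sigma$. Hence
\[
 |B-2A|^2=v^2+2u-4|A|^2-4\Sigma\le2u-4\Sigma .
\]
\qed

\section{Clusters and compatible frames}\label{clusters}

From now on $\omega\le\Omega$ and $s_j=\log y_j$. In this section $C$ and $O(1)$ depend only on $r,l,\Omega$, and on the exponents $\kappa$ when a model is given.

\subsection{Boxes}

For each $j$ consider three sets of real numbers: the real parts of the eigenvalues of $R_j$, their imaginary parts, and the weights $w_{p,j}$. Cut the axis $y_j\ge1$ at the inverses of the positive differences within each set. This divides $[1,\infty)^l$ into at most $(2r^2)^l$ closed boxes. Fix one, $\prod[y_j^-,y_j^+]$, where $y_j^+=\infty$ is allowed.

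Each difference is now at least $1/y_j^-$ or at most $1/y_j^+$. Join numbers with differences of the second kind into clusters, and round each number to the least member of its cluster. Rounding moves a number by at most $r/y_j^+$, and different clusters are at least $1/y_j^-$ apart.

Let $S_j$ be the semisimple part of $R_j$ with its eigenvalues rounded. Let $a_p$ be the rounded $w_p$, and let $\cF^j$ and $\cA$ be defined like $F^j$ and $A$, using the rounded weights. The \emph{type} of an index $p$ consists of $a_p$ and the eigenvalues $S_{j,p}$ of the $S_j$ on $e_p$. Write $p\preceq q$ if these eigenvalues agree and $a_p\le a_q$. Put
\[
 \gp=\{X\mid X_{pq}=0\text{ unless }p\preceq q\}=\gl\oplus\gn ,
\]
where $\gl$ is the part with $p,q$ of equal type and the ideal $\gn$ is the rest. A basis is \emph{compatible} if it differs from $(e_p)$ by an invertible element of $\gp$. A model is compatible if its basis is, and its exponents $a_p$ are the rounded weights. In a compatible basis every $R_j$ lies in $\gp$.

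\begin{lem}\label{proj}
If $y\ge y^-$, the eigenprojections of $S_j$ have $h_y$-norm at most $C$. On the box, $y_j|R_j-S_j|_{h_y}\le C$.
\end{lem}
\pf
Use the invariant solution on the $y_j$-line. Since $u\le C/y_j^2$, the resolvent of $R_j$ has norm at most $Cy_j$ at distance at least $1/(3y_j)$ from the spectrum. Integrate over the boundary of the $1/(3y_j)$-neighbourhood of each cluster.
\qed

\subsection{Comparison with a model}

\begin{lem}\label{compare}
Let $m$ be a compatible model, and let $f(s)=d(h_y,m(y))$.
\begin{enumerate}
\item If $s\le s'$ lie in the box, then $f(s')\le f(s)+C(1+|s'-s|)$.
\item Consider a segment $t_0\le s_j\le t_1$ in the box, parallel to the $j$-th axis. Suppose that the matrix of $y_j(R_j-S_j)$ in the frame $v_p/|v_p|_m$ is $N+Z(s_j)$, where $N$ is standard and $H_p=\kappa_{p,j}$. Then
\[
 f(t_1)\le f(t_0)+C+C\int_{t_0}^{t_1}(|Z|+|Z|^2)\,ds_j .
\]
\end{enumerate}
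\end{lem}
\pf
On a line in the $j$-th direction write $y=y_j$, let $k$ be the invariant solution, and put $\delta=d(k,m)$. By (\ref{key}) the velocity of $k$ is $2\cA(k)+O(1/y)$ in the box. That of $m$ is $2\cA(m)+\diag(\kappa_{p,j})/y$. As $\cA$ is the gradient of a concave function, the first variation formula gives $\delta'\le C/y$. Applying this in each variable proves the first claim.

In the second case, $S_j$ is normal for $m$ and commutes with $R_j$. So the tension of $m$ is $-y^{-2}(H+[N+Z,N^*+Z^*])$, whose norm is at most $g(y)=C(|Z|+|Z|^2)/y^2$. By (\ref{sy}), $\delta''\ge-g$. With $Y=e^{t_1}$ this gives $\delta'(y)\le C/Y+\int_y^Yg$. Integrate once more.
\qed

\subsection{Determinants and a frame at the corner}

\begin{lem}\label{orth}
Fix $x\in\R^l$, $y\in[1,\infty)^l$ and $I\subset\{1,\dots,l\}$, and put $\eps_I=\sum_{j\in I}\eps_j$. Decompose $V$ by grouping the $e_p$ according to $(w_{p,j})_{j\in I}$. For all sufficiently large $t$, the projections have norm at most $C$ for $h(x+\ii(y+t\eps_I))$.
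\end{lem}
\pf
The basis $e^{x\cdot R}e_p$ also satisfies the polynomial bound of Proposition \ref{mochi}, so by (\ref{sym}) we may take $x=0$. Let $\Gamma^j_t$ be the flow of the vector field $2A$ of $F^j$. It does not increase distances, and it multiplies the norm on $F^j_a\cap(F^j_{<a})^\perp$ by $e^{at}$. By (\ref{key}), $h_{y+2t\eps_I}$ is within $C$ of the metric obtained from $h_{y+t\eps_I}$ by applying $\Gamma_t^j$ for all $j\in I$.

Normalize the $e_p$ by their exponential growth at each stage. At the start the Gram matrix and its inverse are polynomially bounded in $t$, and so are the coefficients of the Gram--Schmidt process along $F^j$. The flow $\Gamma_t^j$ multiplies these coefficients by exponentially small factors. Thus it makes the Gram matrix block diagonal for the weights $w_{p,j}$, up to an exponentially small error. It preserves the polynomial bounds and, up to such errors, the block forms already obtained.
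\qed

Let $\cL$ be the family of subspaces generated under sums and intersections by the steps of the $\cF^j$ and the eigenspaces of the $S_j$. Its members are invariant under all $R_j$, and are spanned by subsets of $(e_p)$, which we use to define $\varphi_U$. Put $\psi_U(y)=\varphi_U(h_y)-2\sum_jy_j\deg_jU$.

\begin{prop}\label{det}
For $U\in\cL$ and $y\ge y^-$ we have $\psi_U(y)=\psi_U(y^-)+O(1)$.
\end{prop}
\pf
By Lemma \ref{basic}, $\psi_U(y')\le\psi_U(y)+C$ for $y\le y'$, and the claim holds for $V$. If $U$ is an eigenspace of $S_j$ and $U'$ is the sum of the others, then $\psi_U+\psi_{U'}=\psi_V+O(1)$ by Lemma \ref{proj}. The claim follows for such $U$.

Let $U$ be a proper step of $\cF^i$. It is a step $F^i_a$ with $a^+-a\ge1/y_i^-$. Integrating (\ref{key}) gives
\begin{equation}\label{own}
 \psi_U(y+t\eps_i)=\psi_U(y)+O(1)\qquad(y\ge y^-,\ t\ge0).
\end{equation}
Let $j\ne i$, and let $U'$ be spanned by the $e_p$ outside $U$. For $\im\eta\ge0$ put $\zeta=\ii(y+t\eps_i)+\eta\eps_j$ and
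\[
 f_t(\eta)=\varphi_{U'}(h(\zeta))-2\sum_n\im\zeta_n\deg_nU'-2\re\eta\cdot\re\tr(R_j|V/U).
\]
These functions are subharmonic and equi-Lipschitz. By Lemma \ref{orth}, (\ref{sym}) and (\ref{own}), for each $\eta$ and all large $t$,
\[
 f_t(\eta)=\psi_V(y)-\psi_U(y+(\im\eta)\eps_j)+O(1).
\]
A subsequence therefore converges to a subharmonic function satisfying the same relation. It is $O(\log(2+\im\eta))$ by Proposition \ref{mochi}. The Phragm\'en--Lindel\"of principle gives $\psi_U(y+t\eps_j)\ge\psi_U(y)-C$ for $t\ge0$. This proves the claim for all generators of $\cL$.

Given $y$, take $y^*=y+t(1,\dots,1)$ with $t$ large. By Lemmas \ref{proj} and \ref{orth}, the decomposition of $V$ by the types of the $e_p$ has bounded projections at $y^*$. The Hadamard--Fischer inequality
\[
 \psi_{U+U'}+\psi_{U\cap U'}\le\psi_U+\psi_{U'}
\]
holds everywhere, and at $y^*$ it is an equality up to $O(1)$. So the numbers $D_U=\psi_U(y^-)-\psi_U(y^*)\ge-C$ satisfy $D_{U+U'}+D_{U\cap U'}\le D_U+D_{U'}+C$. As $\cL$ has at most $2^r$ members, all $D_U$ are bounded. Since $y^-\le y\le y^*$, the claim follows.
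\qed

\begin{cor}\label{corner}
There is a compatible model with $\kappa=0$ which is $C$-adapted at the point $y^-$.
\end{cor}
\pf
For a type $c$, let $U_{\preceq c},U_{\prec c}\in\cL$ be spanned by the $e_p$ of type $\preceq c$ and $\prec c$ respectively. Take an $h_{y^-}$-orthonormal basis of the orthogonal complement of $U_{\prec c}$ in $U_{\preceq c}$. Together these form a compatible basis of unit vectors. The logarithm of its Gram determinant is $\psi_V-\sum_c(\psi_{U_{\preceq c}}-\psi_{U_{\prec c}})$ at $y^-$. This expression is $O(1)$ at the point $y^*$ above, hence at $y^-$. Rescale the vectors by constants.
\qed

\section{Continuation of a model}\label{continuation}

\subsection{Sequences}

Theorem \ref{main} will be proved by contradiction. In Sections \ref{continuation}--\ref{higher} we therefore consider a sequence of harmonic bundles with $\omega\le\Omega$, each with a box. The index $\nu$ of the sequence is suppressed. We pass freely to subsequences, and limits are taken as $\nu\to\infty$. The words \emph{bounded} and \emph{adapted}, and the letter $C$, now refer to constants independent of $\nu$. The order relations among the rounded numbers may be assumed independent of $\nu$. The exponents $\kappa$ of a model are required to be independent of $\nu$.

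We use the coordinates $s$. A \emph{cell} is a sequence of convex polyhedra defined by finitely many inequalities whose linear parts do not depend on $\nu$. For a cell $Q$, let $Q^{(\rho)}$ be the cell of centers of balls of radius $\rho$ contained in $Q$. A sequence of points of $Q$ is \emph{deep} if its distance from the complement tends to infinity. The cell is \emph{thick} if it has deep points. The point $\R^0$ counts as thick. A sequence of sets is \emph{negligible} if it lies in boundedly many slabs of bounded width. For example, $Q\setminus Q^{(\rho)}$ is negligible. A convex set of bounded inradius has bounded width, so we may assume that any given cell is thick or negligible. Comparing volumes gives the following.

\begin{lem}\label{cube}
For a negligible set there is $\rho$ such that every cube of side $\rho$ meets its complement.\hfill$\square$
\end{lem}

\subsection{Normal form}

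Fix $n<l$, and consider the face of the box on which $y_j=y_j^-$ for $j>n+1$. Its coordinates are $\sigma=(s_1,\dots,s_n)$ and $t=s_{n+1}\in[t^-,t^+]$. For a compatible model, let $X(\sigma,t)\in\gp$ be the matrix of $e^t(R_{n+1}-S_{n+1})$ in the frame $v_p/|v_p|_m$. Its entries are
\begin{equation}\label{entries}
 X_{pq}=\text{const}\cdot\exp\bigl(t+(a_p-a_q)\cdot y+\tfrac12(\kappa_p-\kappa_q)\cdot s\bigr).
\end{equation}
By Lemma \ref{proj}, $X$ is bounded wherever the model is adapted.

A \emph{base} is a triple $(Q,b,m)$ of the following kind. The thick cell $Q$ lies in the range of $\sigma$. The function $b:Q\to[t^-,t^+]$ is affine, with gradient independent of $\nu$. The compatible model $m$ is adapted on the graph of $b$. If $b$ is constant we require $t^+-b\to\infty$. In all cases $t^+-b\to\infty$ at deep points.

On the graph, the $\gl$-entries of $X$ are bounded functions $\text{const}\cdot e^{\gamma\cdot\sigma}$ with $\gamma$ independent of $\nu$. Those with $\gamma\ne0$ are $O(e^{-c\rho})$ on $Q^{(\rho)}$, for some $c>0$. We may assume that the others converge. Thus $X_\gl$ has a single limit at all deep points, which we call the \emph{limit matrix} of the base. It is nilpotent, because the eigenvalues of $X$, which are those of $X_\gl$, are $O(e^{t-t^+})$.

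\begin{lem}\label{normal}
Let $(Q,b,m)$ be a base. There are a cell $Q'=Q^{(\rho)}$ and a compatible model $m'$, adapted on the graph of $b$ over $Q'$, whose matrix has the form $N+Z(\sigma,t)$, where:
\begin{enumerate}
\item $N\in\gl$ is standard, independent of $\nu$ and conjugate to the limit matrix, and $\kappa'_{p,n+1}=H_p$;
\item $[N^*,Z]=0$;
\item on the graph, all $|Z_{pq}|\le1$, and $Z_\gl\to0$ at deep points.
\end{enumerate}
If $m$ and $\nabla b$ are integral, so is $m'$.
\end{lem}
\pf
Let $\lambda_p$ be the gradient of $\sigma\mapsto\kappa_p\cdot(\sigma,b(\sigma))$. The limit matrix preserves types and shifts the grading by $\lambda$ by $-2\nabla b$. So it has a homogeneous Jordan basis, and a fixed matrix preserving types and $\lambda$ conjugates it to a standard matrix $N$. Along the graph, basis vectors with the same type and the same $\lambda$ have proportional norms. This conjugation is therefore induced by a constant change of the basis of $V$.

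Put $\gs=\gp\cap\ker\operatorname{ad}N^*$. Since $\gp$ is an $\mathfrak{sl}_2$-module, the map
\[
 \Xi:[N^*,\gp]\times\gs\longrightarrow\gp,\qquad(\xi,Z)\longmapsto\Ad(e^\xi)(N+Z)
\]
is biholomorphic from a small ball, of radius less than $1$, onto a neighbourhood of $N$. Rescale the basis by fixed constants depending only on the type, so that $X_\gn$ becomes uniformly small. Then take $\rho$ large. Over $Q'$ we can now write $X(\sigma,b(\sigma))=\Xi(\xi(\sigma),Z(\sigma))$, continuously in $\sigma$.

Fix $\sigma_0\in Q'$. Let $D(\sigma)$ be the diagonal matrix of the ratios of the $|v_p|_m$ at the points of the graph over $\sigma$ and $\sigma_0$, and put $\chi=e^{b(\sigma)-b(\sigma_0)}$. Then $X(\sigma)=\chi\Ad(D)X(\sigma_0)$ and $\chi\Ad(D)N=N$. Hence $\Ad(D)$ rescales $N^*$ and preserves both factors of the source of $\Xi$. By the injectivity of $\Xi$, the set of $\sigma$ where
\[
 \xi(\sigma)=\Ad(D)\xi(\sigma_0),\qquad Z(\sigma)=\chi\Ad(D)Z(\sigma_0)
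\]
is open and closed in $Q'$, so it is all of $Q'$. Thus the bounded change of frame $e^{\xi(\sigma)}$ also comes from a constant change of basis of $V$. Define $m'$ by this basis. Keep the norms on the graph, and multiply the $p$-th squared norm by $e^{H_p(t-b(\sigma))}$ off the graph.

Finally, $X_\gl=\Xi(\xi_\gl,Z_\gl)$ because $\gn$ is an ideal. So $Z_\gl\to0$ wherever $X_\gl\to N$.
\qed

\subsection{The range of the new model}

By (\ref{entries}),
\begin{equation}\label{growth}
 Z_{pq}(\sigma,t)=Z_{pq}(\sigma,b)\exp\bigl(\mu_{pq}(t-b)-g_{pq}(e^t-e^b)\bigr).
\end{equation}
For the nonzero entries, $\mu_{pq}=1+\frac12(H_p-H_q)\ge1$, and $g_{pq}=a_{q,n+1}-a_{p,n+1}$ is either $0$ or at least $e^{-t^-}$. Call an entry \emph{damped} if $g_{pq}>0$. A damped entry is at most $\exp(\mu_{pq}\tau+1-e^\tau)$ for $\tau=t-b\ge0$. A nonzero $\gl$-entry has modulus $\exp(\mu_{pq}(t-b_{pq}(\sigma)))$, where $b_{pq}\ge b$ is affine with gradient independent of $\nu$. Let $b'$ be the minimum of $t^+$ and these functions $b_{pq}$.

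\begin{prop}\label{range}
The model $m'$ is adapted on $\{\sigma\in Q',\ b(\sigma)\le t\le b'(\sigma)\}$.
\end{prop}
\pf
Suppose that the undamped entries are bounded at a point $(\sigma,t_1)$ of this set. By (\ref{growth}), $|Z|+|Z|^2$ has bounded integral over $b(\sigma)\le t\le t_1$. Then $m'$ is adapted at $(\sigma,t_1)$ by Lemma \ref{compare}. If $l=1$, all $\gn$-entries are damped, and the proof is complete.

In general we must bound the undamped $\gn$-entries on the set. Suppose that they are unbounded. Then there are points $(\sigma,t_*)$ at which the largest of them has modulus $1$, and for which $b'(\sigma)-t_*\to\infty$. There $m'$ is adapted and $Z_\gl\to0$. The undamped part of $N+Z$ tends to $\bar N=N+\bar Z$, with $0\ne\bar Z\in\gn$ and $[N^*,\bar Z]=0$.

Restrict the bundles to the lines through these points in the $t$-direction, and forget the other filtrations and monodromies. We obtain a base in one variable with limit matrix $\bar N$. By the case $l=1$ and Lemma \ref{normal}, its new model is adapted on intervals starting at $t_*$ whose lengths tend to infinity. Consider the metric induced by this model on $\Gr_a^{\cF^{n+1}}V$, divided by $\exp(2a(e^t-e^{t_*}))$, and written in the $m'$-orthonormal frame at $t_*$. At $t=t_*+\tau$ it tends to a metric which is $e^{\tau\bar H}$ in a fixed basis where $\bar N$ is standard.

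Refine $\cF^{n+1}$ to a chain in $\cL$ whose successive quotients correspond to the single types. By Proposition \ref{det}, the logarithmic determinants of $e^{\tau\bar H}$ on the images of its members in $\Gr_a^{\cF^{n+1}}V$ are bounded independently of $\tau$. Here rounding the weights costs only $O(1)$, since $t\le t^+$. Apply Lemma \ref{graded} on each $\Gr_a^{\cF^{n+1}}V$. As $\bar Z$ acts by zero on the quotients of the chain, $\bar N$ has the Jordan type of $N$. This contradicts Lemma \ref{slice}.
\qed

\begin{lem}\label{increase}
If $(Q_1,b_{pq},m')$ is a base with $Q_1\subset Q'$, the Jordan type of its limit matrix strictly dominates that of $N$.
\end{lem}
\pf
The limit matrix is $N+\bar Z$, where $[N^*,\bar Z]=0$ and $|\bar Z_{pq}|=1$. Apply Lemma \ref{slice}.
\qed

\section{Limiting harmonic bundles and the walls}\label{limit}

\subsection{A convergence lemma}

The Higgs fields of our sequence need not be bounded after rescaling. We remove their large diagonal parts by the following lemma.

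\begin{lem}\label{conv}
Let $P_\nu$ be pluriharmonic maps from a domain in $\C^{n+1}$ to the positive hermitian matrices. Let $\Lambda_\nu$ be real diagonal matrices of affine functions. Assume that the gradient of the difference of any two diagonal entries either vanishes for all $\nu$ or tends to infinity. If $G_\nu=e^{-\Lambda_\nu}P_\nu e^{-\Lambda_\nu}$ and $G_\nu^{-1}$ are locally bounded, a subsequence of $G_\nu$ converges almost everywhere to a smooth pluriharmonic map.
\end{lem}
\pf
Take orthonormal real coordinates for any constant K\"ahler metric, and omit $\nu$. Put $D_\mu G=\partial_\mu G+[\partial_\mu\Lambda,G]$ and $J_\mu=G^{-1}D_\mu G$. Then $P^{-1}\partial_\mu P=e^{-\Lambda}(J_\mu+2\partial_\mu\Lambda)e^\Lambda$. Harmonicity of $P$ gives
\[
 \sum_\mu\bigl(\partial_\mu J_\mu-[\partial_\mu\Lambda,J_\mu]\bigr)=0,\qquad
 \Delta\tr G=\sum_\mu\tr\bigl((D_\mu G)^*G^{-1}D_\mu G\bigr).
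\]
Integrating the second identity against a cutoff function bounds $D_\mu G$ in $L^2_{\rm loc}$. Its hermitian and skew-hermitian parts are $\partial_\mu G$ and $[\partial_\mu\Lambda,G]$. Hence a subsequence converges almost everywhere, and weakly in $W^{1,2}_{\rm loc}$, to a map $G_\infty$. This limit is block diagonal, the blocks being the groups of indices with equal gradients.

The block diagonal part of $(J_\mu)$ is divergence free and converges weakly to $(G_\infty^{-1}\partial_\mu G_\infty)$. So $G_\infty$ is weakly harmonic and locally bounded in $\cH$. It is smooth by \cite{HKW}. Being harmonic for every constant K\"ahler metric, it is pluriharmonic.
\qed

\subsection{The slopes of the walls}

Call an affine function of $\sigma$ \emph{simple} if its gradient is one of $0,\eps_1,\dots,\eps_n$. We keep the notation of Proposition \ref{range}.

\begin{prop}\label{wall}
Assume that $b$ is simple and that $c=b_{pq}$ is not. Then the cell $Q_c=\{\sigma\in Q'\mid b'=c\}$ is negligible.
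\end{prop}
\pf
Suppose that $Q_c$ is thick. Then $(Q_c,c,m')$ is a base. Lemma \ref{normal} gives a model $\bar m$ with a matrix $\bar H$, and $|\bar H|>|H|$ by Lemma \ref{increase}. Let $s^\circ$ be the point of the graph of $c$ over a deep point of $Q_c$. The function $c-b$ is nonnegative and nonconstant, so it tends to infinity there. The distance from $s^\circ$ to the boundary of the face also tends to infinity. By Proposition \ref{range} and Lemma \ref{normal}, on balls about $s^\circ$ with radii tending to infinity, $m'$ is adapted below the graph of $c$ and $\bar m$ is adapted above it.

{\bf Step 1.} We construct a limit. For $j\le n+1$ let $Y_j$ be the integer part of $e^{s_j^\circ}$, and write $\zeta_j=Y_j\zeta_j'$. The other coordinates stay at $\ii y_j^-$. With the basis $v_p$ of $m'$, put
\[
 \Lambda_p=a_p\cdot y+\sum_jx_j\re S_{j,p}+\tfrac12\kappa'_p\cdot s^\circ ,
\]
and let $G(\zeta')$ be the $h(\zeta)$-Gram matrix of $(e^{-\Lambda_p}v_p)$. By (\ref{sym}) and Lemma \ref{proj}, $d(G(x'+\ii y'),G(\ii y'))\le C_K$ when all $|x_j'|\le Ky_j'$. So $G^{\pm1}$ is locally bounded. Since $Y_j/y_j^-\to\infty$, Lemma \ref{conv} gives a pluriharmonic limit $G_\infty$ on the product of upper half planes.

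In the frame $(e^{-\Lambda_p}v_p)$, a constant element of $\gp$ has entries $\text{const}\cdot e^{(a_p-a_q)\cdot y}$. If such an entry is nonconstant on the face and bounded at a point $y'$, it tends to $0$ at every point whose coordinates are all strictly larger. We apply this observation twice.

First, the matrix of $T_j^{Y_j}\exp(-2\pi Y_j\re S_j)$ carries $G(\zeta')$ to $G(\zeta'+2\pi\eps_j)$. It is locally bounded together with its inverse, so it tends to a constant matrix. These limits commute. Hence $G_\infty$ is a harmonic bundle on a product of punctured discs.

Second, normalize the basis of $\bar m$ in the same way. The transition matrix between the two frames is locally bounded on the graph of $c$, together with its inverse. Above the graph it therefore tends to a constant invertible matrix $g$.

Write now $(\sigma,t)=\log y'$. We have shown that, for $|x_j'|\le Ky_j'$, the metric $G_\infty$ is within $C_K$ of
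\[
 \diag(e^{\kappa_p'\cdot(\sigma,t)})\quad(t\le\nabla c\cdot\sigma),\qquad
 g^*\diag(e^{\bar\kappa_p\cdot(\sigma,t)})\,g\quad(t\ge\nabla c\cdot\sigma).
\]
In particular $G_\infty$ has bounded oscillation on euclidean balls of a fixed small radius, as long as $y'$ stays away from $0$. By the gradient estimate for harmonic maps \cite{Ch}, its Higgs field is bounded there. So $G_\infty$ is tame. Its growth is polynomial, so its parabolic weights vanish. Moreover, on $x'=0$,
\begin{equation}\label{speed}
 d\bigl(G_\infty(\sigma,t),G_\infty(\sigma,t')\bigr)=O(1)+
 \begin{cases}|H|\,|t-t'|&(t,t'\le\nabla c\cdot\sigma),\\ |\bar H|\,|t-t'|&(t,t'\ge\nabla c\cdot\sigma).\end{cases}
\end{equation}

{\bf Step 2.} Suppose that the $j$-th component of $\nabla c$ is negative. Fix $t,t'<0$ and $\sigma_i=0$ for $i\ne j$. As a function of $\zeta_j'$, the distance in (\ref{speed}) is subharmonic, periodic and bounded on $y_j'\ge1$. Compare $y_j'=1$ with $y_j'\to\infty$. The maximum principle gives $|\bar H||t-t'|\le|H||t-t'|+C$, which is false for large $|t-t'|$.

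{\bf Step 3.} Suppose that $\nabla c\ge0$. As $c$ is not simple, for a generic $\sigma>0$ the coordinates of $(\sigma,\nabla c\cdot\sigma)$ are positive and distinct. The ray through this point lies in the interior of a sector. That sector contains arbitrarily long segments in the $t$-direction on both sides of the hyperplane $t=\nabla c\cdot\sigma$. By Proposition \ref{mochi}, $G_\infty$ has an adapted model with $a_p=0$ on the sector. A model moves with constant speed along all such segments. This contradicts (\ref{speed}).
\qed

\section{The norm estimate in the higher dimensional case}\label{higher}

\subsection{Enlarging a region}

In the coordinates $s$, with $s_0=0$, shifted sectors are given by inequalities $s_i-s_j\le c_{ij}$.

\begin{lem}\label{enlarge}
Suppose that a compatible model is adapted on a shifted sector $\Pi$ in a face of the box. For fixed $\rho$, it is adapted on a shifted sector in that face which contains all points of the face lying in $\Pi+[0,\rho]^l$.
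\end{lem}
\pf
We may assume $\Pi\ne\emptyset$. Put $c_{ij}=\sup_\Pi(s_i-s_j)$, so that $c_{ij}\le c_{ik}+c_{kj}$. Define a subset of the face by $s_i-s_j\le c_{ij}+\rho$ for $i\ne0$, and $-s_j\le c_{0j}$. It contains the required points. For $s$ in this set put $s_i'=\min_{0\le j\le l}(s_j+c_{ij})$. Then $s_0'=0$, $s'\in\Pi$ and $0\le s_i-s_i'\le\rho$. Apply the first part of Lemma \ref{compare}.
\qed

\subsection{The induction}

By an $n$-face we mean a face of the box on which $l-n$ of the coordinates take their lowest values. Define
\[
 L_0=1,\qquad L_{n+1}=L_n\Bigl(n+1+\sum_{i=1}^{\ell(r)}(n+1)^i\Bigr).
\]

\begin{prop}\label{cover}
Along a subsequence, every $n$-face is a union of at most $L_n$ shifted sectors, each with an adapted compatible integral model.
\end{prop}
\pf
For $n=0$ this is Corollary \ref{corner}. Assume the claim for $n$. After renumbering, an $(n+1)$-face is the face of Section \ref{continuation}. Start with the triples $(Q,t^-,m)$, where $(Q,m)$ runs over the covering of the face $t=t^-$.

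In general, suppose that we have a triple $(Q,b,m)$, where $Q$ is a shifted sector, $b$ is simple, and the integral model $m$ is adapted on the graph of $b$. If it is not a base along any subsequence, the part of the face above this graph is negligible, and we stop.

Otherwise take $Q'$, $m'$ and $b'$ from Section \ref{continuation}. Let $b''\ge b'$ be the minimum of $t^+$ and the simple functions among the $b_{pq}$. By Proposition \ref{wall}, $b''=b'$ outside a negligible set. The slopes are bounded. So by Lemma \ref{cube}, $b''\le b'+C$ on a cell $Q''=Q^{(\rho)}$. By Proposition \ref{range} and Lemma \ref{compare}, $m'$ is adapted on $\{\sigma\in Q'',\ b\le t\le b''\}$.

Among functions of the same slope only the smallest matters. Thus $Q''$ is a union of at most $n+1$ shifted sectors $Q_i$, on each of which $b''$ is a simple function $b_i$, or is infinite. We record the shifted sectors $\{\sigma\in Q_i,\ b\le t\le b_i\}$ with the model $m'$. If $b_i$ is finite, we continue with $(Q_i,b_i,m')$. When this is a base, $b_i$ is one of the $b_{pq}$, and the Jordan type increases by Lemma \ref{increase}. Each branch therefore contains at most $\ell(r)$ bases.

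We have recorded at most $L_n\sum_{i=1}^{\ell(r)}(n+1)^i$ regions, and they cover the face up to a negligible set. Add the regions of the $n+1$ lower $n$-faces of our face. Take $\rho$ from Lemma \ref{cube}, and let $s$ be a point of the face. Either $s$ is within $\rho$ of a lower face, or the cube $s-[0,\rho]^{n+1}$ lies in the face and meets a recorded region. In both cases $s\in\Pi+[0,\rho]^l$ for one of our regions $\Pi$. Lemma \ref{enlarge} completes the induction.
\qed

\subsection{Proof of Theorem \ref{main}}

Put $L=(2r^2)^lL_l$. If no constant works, there is for each $\nu$ a bundle with $\omega\le\Omega$ for which the assertion fails with $C=\nu$. We may assume that the number of boxes is constant. Apply Proposition \ref{cover} with $n=l$ to each box in turn. Along a subsequence the assertion then holds with a constant independent of $\nu$, a contradiction.\qed

\section{The case of unipotent monodromy}\label{unip}

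\subsection{Chains of standard models}

We prove Theorem \ref{chain}. Here there is one box, $S_1=0$, and $\gp=\gl$ is the full matrix algebra. Given a sequence of bundles, run the construction of Proposition \ref{cover} with $n=0$. It produces consecutive intervals $[b,b']$, starting at $t=0$, with strictly increasing Jordan types. It ends when $Z=0$ and $b'=\infty$. On each interval let $R^{(i)}$ be the endomorphism with matrix $N/y$ in the orthonormal frame of the model; it does not depend on $y$. By (\ref{growth}), $|Z|\le re^{t-b'}$. This gives the estimates along a subsequence. A uniform constant follows by contradiction, as before.

We turn to optimality. For a nilpotent matrix $R$, a standard model $m(y+1)$ of $R$ is an invariant solution. By Lemma \ref{exist}, there is an invariant solution at bounded distance from it with any prescribed initial value. The distance between two such solutions is convex and bounded, so it is nonincreasing. They extend slightly beyond $y=0$ and define tame harmonic bundles with $\omega=0$ and vanishing weights. Let $k_R$ be the one whose initial value is the identity matrix.

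\begin{lem}
For each chain $\pi_1<\dots<\pi_n$ of partitions of $r$, there are nilpotent matrices $R_\nu$ converging to a matrix of type $\pi_1$, with the following property. For each $i$ there are intervals in $t\ge0$, of lengths tending to infinity, on which
\[
 d\bigl(k_{R_\nu}(e^t),k_{R_\nu}(e^{t'})\bigr)=|H_{\pi_i}|\,|t-t'|+O(1).
\]
Here $H_{\pi_i}$ is the matrix $H$ of a standard matrix of type $\pi_i$.
\end{lem}
\pf
For $n=1$ take a constant sequence. Suppose that $R_\nu$ works for $\pi_2<\dots<\pi_n$. Let $N$ be standard of type $\pi_1$. It lies in the closure of the class $\pi_2$. Using the map $\Xi$ of Lemma \ref{normal}, we can arrange by bounded conjugations that $R_\nu=N+Z_\nu$, with $Z_\nu$ bounded and $[N^*,Z_\nu]=0$. This changes $k_{R_\nu}$ only by an isometry and a bounded amount.

Put $R'_\nu=N+e^{-\nu}\Ad(e^{-\nu H/2})Z_\nu$, which tends to $N$. By Lemma \ref{basic}, $k_{R'_\nu}(1)$ is bounded. By Lemma \ref{compare}, $k_{R'_\nu}(y)$ stays within bounded distance of $y^H$ for $1\le y\le e^\nu$. This gives the first interval. In the orthonormal frame of $e^{\nu H}$, the path $k_{R'_\nu}(e^\nu(1+y))$ is an invariant solution for $R_\nu$ with bounded initial value. So it stays within bounded distance of $k_{R_\nu}(y)$, which gives the other intervals.
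\qed

Apply the lemma to a chain with $\ell(r)$ elements. Suppose that fewer than $\ell(r)$ intervals with $C$-adapted models cover $t\ge0$ for every $\nu$. Then one of them has unbounded overlap with two of the intervals of the lemma. But a model with $a_p=0$ is a geodesic of constant speed in $t$, and the numbers $|H_{\pi_i}|$ are distinct. This contradiction completes the proof of Theorem \ref{chain}.\qed

\subsection{Geometric means}

We prove Theorem \ref{mean}. By (\ref{sym}), Lemma \ref{exist} applies to $\tau\mapsto h(2^{-J}\tau y)$ and $R'$. It gives an invariant solution $k$ with $k(0)=h_0$ and $d(h_y,k(2^J))\le\omega$. Its growth is polynomial by Proposition \ref{mochi}. By Lemma \ref{basic}, its speed at time $\eta$ is at most $\min(\sqrt2,C/\eta)$. Apply Theorem \ref{chain} to $k$, for which $\omega=0$. We obtain $\eta_i$, $R^{(i)}$ and $m_i$, with constants depending only on $r$.

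Let $\Phi_n$ be the map which takes $k_n$ to $k_{n+1}$. It does not increase distances, because $\cH$ has nonpositive curvature. The map $x+\ii\eta\mapsto(e^{xR^{(i)}})^*m_i(\eta)$ is totally geodesic on the hyperbolic plane, being induced by a representation of $SL_2$. Hence
\[
 (e^{xR^{(i)}})^*m_i(\eta)\ \#\ (e^{-xR^{(i)}})^*m_i(\eta)=m_i\bigl(\sqrt{x^2+\eta^2}\bigr).
\]
Take $x=2^n$ and $\eta=2^n/\sqrt3$. If $\eta_i\le2^n<\eta_{i+1}$, the second estimate of Theorem \ref{chain} gives
\[
 d\bigl(\Phi_n(m_i(2^n/\sqrt3)),\,m_i(2^{n+1}/\sqrt3)\bigr)\le C\,2^n/\eta_{i+1}.
\]
For fixed $i$ these errors have bounded sum. Let $\tilde k_n=m_i(2^n/\sqrt3)$, with $i$ determined by $n$ as above. Then $\tilde k_n$ is within $C$ of $k(2^n)$, and $\tilde k_0$ is within $C$ of $k_0$. The index $i$ changes fewer than $\ell(r)$ times, and each change costs a bounded error. Therefore
\[
 d(k_J,\tilde k_J)\le d(k_0,\tilde k_0)+\sum_{n<J}d(\Phi_n(\tilde k_n),\tilde k_{n+1})\le C(r).
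\]
It follows that $d(k_J,k(2^J))\le C(r)$, which proves the theorem.\qed

\begin{thebibliography}{99}
\bibitem{CKS} E. Cattani, A. Kaplan and W. Schmid, {\em Degeneration of Hodge structures}, Ann. of Math. 123 (1986).
\bibitem{Ch} S.-Y. Cheng, {\em Liouville theorem for harmonic maps}, Proc. Sympos. Pure Math. 36 (1980).
\bibitem{Do} S. K. Donaldson, {\em Nahm's equations and the classification of monopoles}, Comm. Math. Phys. 96 (1984).
\bibitem{GK} C. Greene and D. J. Kleitman, {\em Longest chains in the lattice of integer partitions ordered by majorization}, European J. Combin. 7 (1986).
\bibitem{He} P. Henrici, {\em Bounds for iterates, inverses, spectral variation and fields of values of non-normal matrices}, Numer. Math. 4 (1962).
\bibitem{HKW} S. Hildebrandt, H. Kaul and K.-O. Widman, {\em An existence theorem for harmonic mappings of Riemannian manifolds}, Acta Math. 138 (1977).
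\bibitem{Ka} M. Kashiwara, {\em The asymptotic behavior of a variation of polarized Hodge structure}, Publ. RIMS 21 (1985).
\bibitem{KW} S. Kim and G. Wilkin, {\em Analytic convergence of harmonic metrics for parabolic Higgs bundles}, J. Geom. Phys. 127 (2018); arXiv:1705.08065.
\bibitem{Kr} P. B. Kronheimer, {\em Instantons and the geometry of the nilpotent variety}, J. Differential Geom. 32 (1990).
\bibitem{M1} T. Mochizuki, {\em Asymptotic behaviour of tame nilpotent harmonic bundles with trivial parabolic structure}, J. Differential Geom. 62 (2002); arXiv:math/0212232.
\bibitem{M2} T. Mochizuki, {\em Asymptotic behaviour of tame harmonic bundles and an application to pure twistor $D$-modules}, Mem. Amer. Math. Soc. 185 (2007); arXiv:math/0312230.
\bibitem{M3} T. Mochizuki, {\em Kobayashi--Hitchin correspondence for tame harmonic bundles II}, Geom. Topol. 13 (2009); arXiv:math/0602266.
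\bibitem{M4} T. Mochizuki, {\em Wild harmonic bundles and wild pure twistor $D$-modules}, Ast\'erisque 340 (2011).
\bibitem{M5} T. Mochizuki, {\em Asymptotic behaviour of variation of pure polarized TERP structure}, Publ. RIMS 47 (2011); arXiv:0811.1384.
\bibitem{SS} C. Sabbah and C. Schnell, {\em Degenerating complex variations of Hodge structure in dimension one}, arXiv:2206.08166.
\bibitem{Sa} J. H. Sampson, {\em Applications of harmonic maps to K\"ahler geometry}, Contemp. Math. 49 (1986).
\bibitem{Sc} W. Schmid, {\em Variation of Hodge structure: the singularities of the period mapping}, Invent. Math. 22 (1973).
\bibitem{SY} R. Schoen and S.-T. Yau, {\em Compact group actions and the topology of manifolds with nonpositive curvature}, Topology 18 (1979).
\bibitem{S1} C. Simpson, {\em Harmonic bundles on noncompact curves}, J. Amer. Math. Soc. 3 (1990).
\bibitem{S2} C. Simpson, {\em Higgs bundles and local systems}, Publ. Math. IH\'ES 75 (1992).
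\bibitem{Sl} P. Slodowy, {\em Simple singularities and simple algebraic groups}, Lecture Notes in Math. 815, Springer, 1980.
\bibitem{St} K.-T. Sturm, {\em Probability measures on metric spaces of nonpositive curvature}, Contemp. Math. 338 (2003).
\end{thebibliography}

\end{document}
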